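\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thesubsection}{\arabic{subsection}}
\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\pH}{{}^{p}\mathcal{H}}
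\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title{Kodaira dimension of equisingular fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Kodaira dimension; abelian varieties; equisingularity; Hodge modules}

\begin{abstract}
We extend the additivity of the log Kodaira dimension over abelian varieties from smooth morphisms to Whitney equisingular morphisms with arbitrary singularities, and to topological fiber bundles with $\QQ$-Gorenstein total space. We prove a version for pairs over any smooth base, and show that it fails for general topological fiber bundles.
\end{abstract}

\maketitle

\subsection{Introduction}
The log Kodaira dimension was conjectured to be additive for smooth morphisms by Popa \cite{Pop}, and proved to be so over open subsets of abelian varieties by Meng and Popa \cite[Theorem A]{MP}. We show here that it is enough for the morphism to be equisingular. All varieties are complex, quasi-projective and irreducible.

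\begin{introthm}\label{main}
Let $f\colon X\to A$ be a surjective morphism from a projective variety to an abelian variety, with irreducible general fiber $F$. Let $V\subseteq A$ be a nonempty open set, and $U=f^{-1}(V)$. Assume either that $U$ has a Whitney stratification whose strata are smooth over $V$, or that $U$ is normal and $\QQ$-Gorenstein and $U\to V$ is a topological fiber bundle. Then:
\begin{enumerate}
\item $\kappa(V)+\kappa(F)=\kappa(U)\ge\kappa(X)$.
\item If $A\sm V$ has codimension at least $2$, then $\kappa(U)=\kappa(X)=\kappa(F)$, and there is an isogeny $A'\to A$ such that $X'=X\times_AA'$ satisfies
$$P_m(X')=P_m(F)\ge P_m(X)\quad\text{for all } m\ge1.$$
If in addition $F$ is of general type, then $X'$ is birational to $F\times A'$.
\end{enumerate}
\end{introthm}

The invariants of a possibly singular variety $U$ are computed on a \emph{log model}. This is a smooth projective variety $\widetilde X$ with a simple normal crossing divisor $E$ whose complement is proper and birational over $U$. Thus $P_m(U)=h^0(m(K_{\widetilde X}+E))$ and $\kappa(U)=\kappa(K_{\widetilde X}+E)$. We write $\kappa_\sigma(U)$ for Nakayama's numerical dimension of $K_{\widetilde X}+E$.

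When $X$ is smooth and $f$ is smooth over $V$, both hypotheses hold and we recover \cite[Theorem A]{MP}. The first hypothesis allows $X$ to be non-normal, neither requires log canonical singularities, and no simultaneous resolution is assumed.

Theorem \ref{main} follows from a statement about pairs over an arbitrary base. A \emph{family} $(X,Z)\to V$ consists of a projective surjective morphism of varieties $f\colon X\to V$, with $V$ smooth and with irreducible general fiber, and a closed subset $Z\subsetneq X$. We call it \emph{equisingular} if one of the following holds:
\begin{itemize}
\item[(W)] $X$ has an algebraic Whitney stratification, with $Z$ a union of strata, such that every stratum is smooth over $V$.
\item[(T)] $(X,Z)\to V$ is a topological fiber bundle of pairs, $X$ is normal, and $K_X+B$ is $\QQ$-Cartier, where $B$ is the divisorial part of $Z$.
\end{itemize}
Every family satisfies (W) over a dense open set, and log smooth families satisfy both conditions. Topological triviality is weaker than the Whitney conditions already for isolated hypersurface singularities \cite{BS}.

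\begin{introthm}\label{super}
Let $(X,Z)\to V$ be an equisingular family, $U=X\sm Z$, and $F$ the very general fiber of $U\to V$. Then
$$\kappa(U)\le\kappa_\sigma(V)+\kappa(F).$$
If $\kappa_\sigma(V)=0$, then $P_m(U)\le P_m(F)$ for all $m\ge1$.
\end{introthm}

The proofs of Theorems \ref{main} and \ref{super} are independent of the recent work on the abundance conjecture. The next statement, and only that one, uses the existence of good minimal models. This is due to OpenAI, and we quote it from the preprint \cite{HJL}.

\begin{introcor}\label{add}
In the setting of Theorem \ref{super}, we have $\kappa(U)=\kappa(V)+\kappa(F)$.
\end{introcor}

For smooth and log smooth families, cases of Corollary \ref{add} were obtained after \cite{MP} by Popa--Schnell \cite{PS3}, Campana \cite{Cam}, Park \cite{Par1} and Fujino--Fujisawa \cite{FF}. The full log smooth case, which is Popa's conjecture, was recently proved in \cite{OAI}. The closest result for singular fibers is that of Park \cite{Par2}, who proved Viehweg's hyperbolicity conjecture for Whitney equisingular families with Gorenstein rational singularities.

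It is natural to ask whether (W) and (T) are special cases of a single theorem, valid for all topological fiber bundles. The answer is negative, even when $Z=\emptyset$.

\begin{introthm}\label{counter}
There is a normal variety $X$ of dimension $7$, birational to a smooth projective variety of general type, with a projective morphism $X\to\Aone$ which has irreducible general fiber and is a topological fiber bundle.
\end{introthm}

Thus the $\QQ$-Cartier condition in (T) cannot be removed, either over $\Aone$ or over the semi-abelian variety $\mathbb G_m$. We do not know whether a similar example exists over an open subset of an abelian variety.

A word about the proof of Theorem \ref{super}. Its outline is the method of Viehweg--Zuo \cite{VZ}, in the form given to it in \cite{PS1,PS2,PS3,Par1}. That method compares a root of a pluricanonical form with the differential forms on $X$, which is where smoothness is normally used. Instead, we attach to every logarithmic pluricanonical form a characteristic variety. The main new point is that it lies in the union of the conormal bundles of any Whitney stratification, regardless of where the form vanishes (Theorem \ref{whitney}).

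\subsection{Background}
A \emph{log smooth pair} is a smooth variety with a reduced simple normal crossing divisor. A rational $m$-canonical form on a variety $X$ is \emph{logarithmic} along a divisorial valuation if it has a pole of order at most $m$ there. This condition is insensitive to finite extensions of the function field. The form is \emph{logarithmic over $X$} if it is logarithmic along all divisorial valuations with a center on $X$.

Let $(T,E)$ be a log smooth pair of dimension $n$, $L$ a line bundle on $T$, and $\pi\colon T\to W$ a projective morphism to a smooth variety. On $T\times_WT^*W$, the pullback of $\Omega^1_T(\log E)$ has a tautological section $\xi$. As in \cite{PS1}, we consider the complex
$$C(T,E,L)=\big[L\xrightarrow{\ \xi\ }L\otimes\Omega_T^1(\log E)\xrightarrow{\ \xi\ }\cdots\xrightarrow{\ \xi\ }L\otimes\omega_T(E)\big]$$
on this space, placed in degrees $-n,\dots,0$. Its higher direct images on $T^*W$ are coherent sheaves, denoted $\cG^i(T,E,L)$. A section $u$ of $L\otimes\omega_T(E)$ defines a hypercohomology class of degree $0$, and hence a section $[u]$ of $\cG^0(T,E,L)$.

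Suppose that $L$ has a flat connection with logarithmic poles along $E$, no residue of which is a positive integer. Let $\LL$ be its local system on $T\sm E$. Then $\Omega_T^{n+\bullet}(\log E)\otimes L\otimes\cD_T$ resolves the right $\cD_T$-module $\omega_T\otimes L(*E)$. The direct image of this module is therefore $R\pi_*\cK$, where
\begin{equation}\label{K}
\cK=\Omega_T^{n+\bullet}(\log E)\otimes L\otimes\pi^*\cD_W,
\end{equation}
and it corresponds to the constructible complex $R(\pi|_{T\sm E})_*\LL[n]$. Define $F_k\cK$ by using $F_{k-p}\cD_W$ in degree $-p$. Then $\gr^F\cK$ is $C(T,E,L)$.

\begin{theorem}[{\cite[Theorem 2.14 and Proposition 3.11]{Sai}}]\label{saito}
If $\LL$ has finite monodromy and the residues lie in $[0,1)$, then $R\pi_*(\cK,F)$ is strict and computes the Hodge filtration of the direct image. In particular
$$\cG^i(T,E,L)\simeq\gr^FR^i\pi_*\cK.$$
\end{theorem}

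We deduce a vanishing statement of Nakano type, by the usual covering argument; cf. \cite[\S6]{EV}.

\begin{lemma}\label{vanishing}
Assume that $\pi$ is quasi-finite on $T\sm E$, and that $L^{-m}\simeq N(\sum a_iE_i)$, with $N$ a $\pi$-generated line bundle and $0\le a_i<m$. Then $\cG^i(T,E,L)=0$ for $i<0$. This applies in particular to $L=\cO_T$.
\end{lemma}

\begin{proof}
We may assume that $W$ is affine and $m\ge2$. For a general $H\in|N|$, the divisor $E+H$ has simple normal crossings. Moreover $L$ has a logarithmic connection along it, with finite monodromy and with residues $a_i/m$ and $1/m$; see \cite[\S3]{EV}. Direct image under a quasi-finite map is left exact for the perverse $t$-structure, so Theorem \ref{saito} gives $\cG^i(T,E+H,L)=0$ for $i<0$. We conclude by induction on $n$, applied to the components of $H$, using the residue sequence
$$0\to C(T,E,L)\to C(T,E+H,L)\to C(H,E|_H,L|_H)\to0.\qedhere$$
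\end{proof}

We need two positivity results.

\begin{theorem}[{\cite{Zuo}, \cite[Theorem 4.8]{PW}}]\label{negativity}
Let $(Y,D)$ be a projective log smooth pair. Let $\cV$ be the Deligne extension, with residues in $[0,1)$, of an admissible graded-polarizable variation of mixed Hodge structure on $Y\sm D$ with quasi-unipotent local monodromy. If a subsheaf $\cN\subseteq\gr^F\cV$ is annihilated by the Higgs field, then $(\det\cN)^{-1}$ is pseudoeffective.
\end{theorem}

The references treat the pure case. The mixed case follows by intersecting $\cN$ with the weight filtration; see also \cite[\S3]{FF}.

\begin{theorem}[{\cite[Theorems 7.6 and 1.3]{CP}}]\label{CP}
Let $(Y,D)$ be a projective log smooth pair, and $M$ a pseudoeffective line bundle admitting a nonzero map to $\Omega^1_Y(\log D)^{\otimes k}\otimes\omega_Y(D)^{\otimes l}$, with $k\ge0$ and $l\ge1$. Then $K_Y+D$ is pseudoeffective, and so is $c(K_Y+D)-M$ for some integer $c>0$.
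\end{theorem}

Here the second assertion comes from the fact that the quotient by the saturation of $M$ has pseudoeffective determinant.

Finally, we recall two facts from singularity theory. In both, $X$ is a closed subvariety of a smooth variety $W$.

\begin{theorem}[{\cite[Chapter V, \S1.2]{Tei}}]\label{teissier}
Let $S$ be a stratum of a Whitney stratification of $X$. At every point of $S$ there is a covector in $T_S^*W$ which does not lie in the closure of $T^*_{S'}W$ for any stratum $S'\neq S$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.6 and Theorem 3.4]{Mas}}]\label{massey}
Let $\cF$ be a constructible complex on $X$, and $g$ a holomorphic function on $W$ near $x\in X$, with $g(x)=0$. If the vanishing cycles $\phi_g\cF$ are zero near $x$, then $dg(x)$ does not lie in the characteristic variety $\Ch(\pH^i\cF)$ for any $i$.
\end{theorem}

\subsection{The characteristic variety of a pluricanonical form}
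Let $X$ be a closed subvariety of dimension $n$ of a smooth variety $W$. Let $\sigma\ne0$ be a rational $m$-canonical form which is logarithmic over $X$. Fix a finite extension of $\CC(X)$ generated by an $m$-th root $u$ of $\sigma$.

A \emph{model} of $\sigma$ is a log smooth pair $(T,E)$ with this function field, projective over $X$, such that $T\sm E\to X$ is quasi-finite and $u\in H^0(T,\omega_T(E))$. Any two models are dominated by a third, whose boundary contains the preimages of their boundaries. Pulling back logarithmic forms shows that $\Supp[u]\subseteq T^*W$ can only decrease on passing to a higher model. By noetherianity, it is the same on all sufficiently high models. We denote this closed set by
$$\Lambda(\sigma)\subseteq T^*W.$$
Its formation commutes with restriction to Zariski open subsets of $W$, since a model over such a subset is dominated by the restriction of a global one. Multiplying $\sigma$ by the $m$-th power of a unit on $W$ does not change $\Lambda(\sigma)$. We may thus allow $\sigma$ to take values in the $m$-th power of a line bundle on $W$.

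\begin{lemma}\label{compare}
Let $(T_0,E_0)$ be a log smooth pair, projective and birational over $X$. Let $R\ge0$ be a divisor on $T_0$ such that $\sigma$ is a section of $L^{-m}$, where $L=\omega_{T_0}(E_0-R)^{-1}$. If $e$ is the canonical section of $L\otimes\omega_{T_0}(E_0)=\cO(R)$, then
$$\Lambda(\sigma)\subseteq\Supp[e].$$
In particular, over a smooth open set $X^\circ\subseteq X$ on which $\sigma$ is regular, we have $\Lambda(\sigma)\subseteq T^*_{X^\circ}W$.
\end{lemma}

\begin{proof}
Take a model with a morphism $\rho\colon T\to T_0$ such that $\rho^{-1}(E_0)\subseteq E$. The root of $\sigma$ is a homomorphism $\rho^*L\to\cO_T$. Together with the pullback of forms, it gives a morphism $\rho^*C(T_0,E_0,L)\to C(T,E,\cO_T)$ taking $e$ to $u$. For the last statement take $T_0=X^\circ$ and $E_0=R=0$; the complex is then exact outside $T^*_{X^\circ}W$.
\end{proof}

The next statement controls $\Lambda(\sigma)$ along a hypersurface by its restriction to the complement. It is modeled on Ginsburg's formula \cite{Gin} for the characteristic cycle of a localization, but it concerns a single section rather than a whole module.

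\begin{proposition}\label{limit}
Let $g$ be a regular function on $W$, not identically zero on $X$. Then every $\eta\in\Lambda(\sigma)$ is a limit of covectors $\eta_k$, at points where $g\ne0$, such that $\eta_k+s_k\,d\log g\in\Lambda(\sigma)$ for some $s_k\in\CC$.
\end{proposition}

\begin{proof}
Choose a model $(T,E)$ which computes $\Lambda(\sigma)$ and such that $E$ contains the zeros of $g$. Then $d\log g$ is a section of $\Omega^1_T(\log E)$. Form the Koszul complex of $\xi+s\,d\log g$, where $s$ is a coordinate on $\Aone$, and let $\widetilde\cG$ be its direct image of degree $0$ on $T^*W\times\Aone$. There is an exact sequence
$$\cG^{-1}(T,E,\cO_T)\longrightarrow\widetilde\cG\xrightarrow{\ s\ }\widetilde\cG\longrightarrow\cG^0(T,E,\cO_T),$$
whose first term vanishes by Lemma \ref{vanishing}. Hence the support $\widetilde\Lambda$ of the class of $u$ in $\widetilde\cG$ has no component inside $\{s=0\}$. Since it contains $\Lambda(\sigma)\times\{0\}$, the point $(\eta,0)$ is a limit of points $(\eta_k,s_k)\in\widetilde\Lambda$ with $s_k\ne0$.

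Through any point of $T$ where $g=0$ there passes a component of $E$ along which $d\log g$ has nonzero residue, while $\xi$ has residue zero. The complex is therefore exact where $g=0$ and $s\neq0$, so $g\ne0$ at the base point of $\eta_k$. Over $\{g\ne0\}$, translation by $s\,d\log g$ identifies the complex with the pullback of $C(T,E,\cO_T)$, compatibly with $u$. This gives $\eta_k+s_k\,d\log g\in\Lambda(\sigma)$.
\end{proof}

\begin{theorem}\label{whitney}
If $\sigma$ is regular on the open stratum of a Whitney stratification of $X$, then
$$\Lambda(\sigma)\subseteq\bigcup_ST_S^*W,$$
where $S$ runs over the strata.
\end{theorem}

\begin{proof}
We use descending induction on the dimension of the strata, the open one being covered by Lemma \ref{compare}. Let $x$ be a point of another stratum $S$, and let $\eta\in\Lambda(\sigma)$ be a covector at $x$. After shrinking $W$, all strata other than $S$ have larger dimension. We may also choose a regular function $g$ vanishing on $S$, such that $dg(x)$ is a covector as in Theorem \ref{teissier}. In particular $g$ is not identically zero on $X$.

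Apply Proposition \ref{limit} and pass to a subsequence. By induction, we obtain a stratum $S'\ne S$, covectors $\eta_k\to\eta$ at points $x_k\in S'$, and numbers $\lambda_k$ such that
$$\eta_k+\lambda_k\,dg(x_k)\in T^*_{S'}W.$$
If the $\lambda_k$ were unbounded, dividing by them would exhibit $dg(x)$ as a limit of conormal vectors to $S'$. So we may assume that $\lambda_k\to\lambda\in\CC$. Whitney's condition (a) gives $\eta+\lambda\,dg(x)\in T_S^*W$, and therefore $\eta\in T_S^*W$.
\end{proof}

For topological fiber bundles we deform the Koszul complex using a connection instead of a logarithmic form. Let $Z\subsetneq X$ be closed, with divisorial part $B$. The following condition holds if $X$ is normal and $K_X+B$ is $\QQ$-Cartier, and it behaves better under fiber products:
\begin{itemize}
\item[$(*)$] $X$ is smooth in codimension $1$, and Zariski locally on $X$ there is a rational $q$-canonical form $\tau$, for some $q\ge1$, whose divisor on $X_{\rm reg}$ is supported on $Z$ and is at most $-qB$.
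\end{itemize}

\begin{proposition}\label{gorenstein}
Assume $(*)$, and that $\sigma$ is regular on $X^\circ=X_{\rm reg}\sm Z$. Let $j\colon X^\circ\to X$ be the inclusion. Then, Zariski locally on $X$, there is a local system $\LL$ of rank one on $X^\circ$ such that
$$\Lambda(\sigma)\subseteq\Ch\big(\pH^0Rj_*\LL[n]\big).$$
\end{proposition}

\begin{proof}
Choose a resolution $\pi\colon T_0\to X$ which is an isomorphism over $X^\circ$, such that $E_0=T_0\sm X^\circ=\sum E_i$ has simple normal crossings. The sheaf $\pi_*\omega_{T_0}(E_0)^{\otimes m}$ does not depend on this choice. After further blow-ups, we may therefore assume that it generates a line bundle
$$N=\omega_{T_0}(E_0)^{\otimes m}\big(-\textstyle\sum c_iE_i\big).$$
Write $c_i=mb_i+a_i$ with $0\le a_i<m$, and set $R=\sum b_iE_i$ and $L=\omega_{T_0}(E_0-R)^{-1}$. Then $L^{-m}=N(\sum a_iE_i)$, and $\sigma$ is a section of $N$. Thus both Lemma \ref{vanishing} and Lemma \ref{compare} apply.

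View $\tau$ as a rational section of $L^{-q}$, with divisor $\sum qr_iE_i$. Declaring $\tau^{-1/q}$ to be flat defines a logarithmic connection on $L$ with residues $r_i$; let $\LL$ be its local system. We claim that $r_i<1$. Take a local section $\sigma'$ of $\pi_*\omega_{T_0}(E_0)^{\otimes m}$ which generates $N$ at the generic point of $E_i$. By $(*)$ the function $(\sigma')^q/\tau^m$ is regular on $X_{\rm reg}$, hence on the normalization of $X$, hence on $T_0$. This means that $r_i\le a_i/m<1$.

Consequently, with $\cK$ as in \eqref{K}, the $\cD_W$-module $\cM=R^0\pi_*\cK$ corresponds to $\pH^0Rj_*\LL[n]$. Set $\cM_k=R^0\pi_*F_k\cK$. In the exact sequence
$$R^{-1}\pi_*\gr_k^F\cK\longrightarrow\cM_{k-1}\longrightarrow\cM_k\longrightarrow R^0\pi_*\gr^F_k\cK,$$
the first term vanishes by Lemma \ref{vanishing}. So the $\cM_k$ form a filtration of $\cM$, and the associated graded is a submodule of $\cG^0(T_0,E_0,L)$ containing $[e]$. In particular the filtration is good, and $\Lambda(\sigma)\subseteq\Supp[e]\subseteq\Ch(\cM)$.
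\end{proof}

From now on we weaken (T), asking only for a topological fiber bundle of pairs satisfying $(*)$. For an equisingular family, $X^\circ$ denotes the open stratum in case (W), and $X_{\rm reg}\sm Z$ in case (T).

\begin{theorem}\label{nonchar}
Let $(X,Z)\to V$ be an equisingular family, embedded in $W=\mathbb P^N\times V$. Then $f$ is smooth on $X^\circ$, and in case (T) on all of $X_{\rm reg}$. If $\sigma$ is logarithmic over $X$ and regular on $X^\circ$, then $\Lambda(\sigma)$ contains no nonzero covector pulled back from $V$.
\end{theorem}

\begin{proof}
Case (W) is immediate from Theorem \ref{whitney}, so assume (T). Call a constructible complex \emph{constant over $V$} if, near every point, it is pulled back from the fiber under a local trivialization of the bundle. Such a complex has no vanishing cycles along $g\circ f$, for any submersive holomorphic function $g$ on an open subset of $V$. By Theorem \ref{massey}, the characteristic varieties of its perverse cohomology sheaves contain no nonzero covector from $V$. Applied to $\CC_X$, this shows that $f$ is smooth on $X_{\rm reg}$.

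It remains to treat the perverse sheaf in Proposition \ref{gorenstein}. The trivializations need not preserve $X^\circ$, so we introduce the set $X^t\supseteq X^\circ$ of points at which $X\sm Z$ is a topological manifold. It is open and a union of Whitney strata, hence Zariski open. Write $j^t\colon X^t\to X$ and $i\colon X^t\sm X^\circ\to X^t$ for the inclusions.

As $X^t\sm X^\circ$ has real codimension at least $4$ in the oriented manifold $X^t$, Poincar\'e duality gives $H^1(X^t,\CC^*)=H^1(X^\circ,\CC^*)$. So $\LL$ extends to a local system $\LL^t$ on $X^t$. The complex $i^!\LL^t[n]$ is the Verdier dual of $i^*(\LL^t)^\vee[n]$, and therefore lies in perverse degrees at least $2$. Since $Rj^t_*$ is left exact, it follows that
$$\pH^0Rj_*\LL[n]\simeq\pH^0Rj^t_*\LL^t[n].$$
Finally, in a trivialization over a ball, $X^t$ is invariant under all homeomorphisms of the ball, and so it is a product. Hence $Rj^t_*\LL^t$ is constant over $V$.
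\end{proof}

\subsection{Proof of Theorem \ref{super}}
Fix a projective log smooth pair $(Y,D)$ with $Y\sm D=V$.

\begin{proposition}\label{VZ}
Let $(X,Z)\to V$ be an equisingular family and $N$ a line bundle on $Y$. Let $\sigma\neq0$ be a rational $m$-canonical form on $X$ with values in $(\omega_Y(D)\otimes N)^{-m}$. Assume that $\sigma$ is regular on $X^\circ$, and logarithmic along every divisorial valuation whose center on $Y$ is $Y$ or a component of $D$. Then there is a nonzero map
$$N^{\otimes a}\otimes P\longrightarrow\Omega_Y^1(\log D)^{\otimes b},$$
with $a\ge1$, $b\ge0$, and $P$ a pseudoeffective line bundle.
\end{proposition}

\begin{proof}
Choose a projective log smooth pair $(T,E)$, generically finite over a compactification of $X$ and with a morphism $h\colon T\to Y$, on which $\sigma$ has a root $u$. We take $E$ to contain the poles of $u$ and the locus where the map to the compactification is not quasi-finite. Then $u$ is a rational section of $h_*\omega_T(E)\otimes(\omega_Y(D)\otimes N)^{-1}$. Its polar divisor $\Theta$ on $Y$ has no component in common with $D$, and is unchanged on higher models.

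After twisting by $\cO(m\Theta)$, the form $\sigma$ is logarithmic over the preimage of an open set $V_0\subseteq V$ whose complement has codimension at least $2$. Pass to a model computing $\Lambda(\sigma)$ there. Let $D'\supseteq D\cup\Supp\Theta$ be a reduced divisor outside of which $T$ and all strata of $E$ are smooth over $Y$. After blowing up over $D'$, we may assume that $h^{-1}(D')\subseteq E$.

\smallskip\noindent\emph{Step 1.}
Let $\cM$ be the filtered left $\cD_Y$-module associated to $\mathcal H^0h_+\omega_T(*E)$, indexed so that its lowest piece is $F_0\cM=h_*\omega_T(E)\otimes\omega_Y^{-1}$. We show that, over $V_0$, the twisted section $u$ of $\gr^F\cM$ is annihilated by ${\rm Sym}^l\,T_Y$ for $l\gg0$.

Embed $X$ in $W=\mathbb P^N\times V$, and work over $V_0$. By Lemma \ref{vanishing}, the complex $C(T,E,\cO_T)$ formed over $W$ has no direct images in negative degrees. The Leray spectral sequence then shows that the hypercohomology class of $u$ vanishes over $T^*W\sm\Lambda(\sigma)$. By Theorem \ref{nonchar}, this open set contains all nonzero covectors coming from $V$. The restriction of the complex to $T\times_YT^*Y$ is the Koszul complex formed over $Y$, so in the latter the class of $u$ vanishes outside the zero section. The assertion now follows from Theorem \ref{saito}, applied to $h$.

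\smallskip\noindent\emph{Step 2.}
Over $Y\sm D'$, the module $\cM$ is a variation of mixed Hodge structure of geometric origin. Let $\cV$ be its Deligne extension on a log resolution $\mu\colon Y'\to Y$ of $D'$. At a general point of a component $\{t=0\}$ of $D'$ we have $\cM=\cV[t^{-1}]$, and by \cite[\S3.b]{Sai}
$$F_p\cM=\sum_{i\ge0}\partial_t^i\big(t^{-1}F_{p-i}\cV\big).$$
We claim that for $l\ge1$,
\begin{equation}\label{poles}
w\in F_p\cM\ \text{ and }\ \partial_t^lw\in F_{p+l-1}\cM\quad\Longrightarrow\quad w\in F_p\cV+F_{p-1}\cM.
\end{equation}
Indeed, the formula gives $F_{p+l-1}\cM\subseteq\partial_t^lF_{p-1}\cM+t^{-l}\cV$. So there is $w'\in F_{p-1}\cM$ with $\partial_t^l(w-w')\in t^{-l}\cV$. Since the eigenvalues of the residue lie in $[0,1)$, the operator $\partial_t$ raises a positive pole order by exactly one. Hence $w-w'\in\cV\cap F_p\cM=F_p\cV$.

By Step 1, we can apply \eqref{poles} with $p=0$ along any component of $\Theta$. It shows that the twisted section $u$ lies in $F_0\cV=tF_0\cM$, contrary to the definition of $\Theta$. Therefore $\Theta=0$.

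\smallskip\noindent\emph{Step 3.}
Let $\theta$ be the Higgs field of $\gr^F\cV$, and let $k$ be the largest integer such that $\theta^k(u)$ is generically nonzero. We obtain a rational map
$$\theta^k(u)\colon N\otimes T_Y(-\log D)^{\otimes k}\dashrightarrow\ker\theta\subseteq\gr_k^F\cV.$$
It is regular at the generic points of $D$, because there $u$ maps $N$ into $tF_0\cM=F_0\cV$ and $\theta$ has logarithmic poles. It is regular at the other generic points of $D'$ by Step 1 and \eqref{poles} with $p=k$. So it is regular in codimension $1$ on $Y$.

Let $\cN\subseteq\gr^F\cV$ be the saturated subsheaf on $Y'$ which is generically its image, and let $a$ be its rank. By Theorem \ref{negativity}, the divisor class $P=-\mu_*c_1(\cN)$ is pseudoeffective. Taking $a$-th exterior powers and dualizing gives the desired map, with $b=ak$.
\end{proof}

We apply this to the fiber powers $X^r=(X\times_V\cdots\times_VX)_{\rm red}$, with projections $p_i$ and boundary $Z^r=\bigcup p_i^{-1}(Z)$.

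\begin{lemma}\label{powers}
If $(X,Z)\to V$ is equisingular, then so is $(X^r,Z^r)\to V$. Moreover, $(X^\circ)^r$ is open in $(X^r)^\circ$, with complement of codimension at least $2$.
\end{lemma}

\begin{proof}
In both cases $X\to V$ is a topological fiber bundle, by Thom's isotopy lemma in case (W). So every component of $X^r$ dominates $V$, and $X^r$ is irreducible. In case (W), the fiber products of the strata form a Whitney stratification, since they are obtained from the product stratification by a transverse intersection. They are smooth over $V$.

In case (T), the $p_i$ are equidimensional. Hence the smooth variety $(X_{\rm reg})^r$ has complement of codimension at least $2$ in $X^r$. If the $\tau_i$ are local forms as in $(*)$, of a common degree $q$, and $\delta$ is a local generator of $\omega_V$, then $\delta^q\cdot\prod p_i^*(\tau_i/\delta^q)$ verifies $(*)$ for $X^r$.
\end{proof}

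Let now $(\widetilde X,E)$ be a log model of $U$ with a morphism $\tilde f\colon\widetilde X\to Y$. Let $\Gamma\ne0$ be a space of sections of $\omega_{\widetilde X}(E)^{\otimes m}$. Denote by $\cQ\subseteq\tilde f_*\omega_{\widetilde X}(E)^{\otimes m}$ the subsheaf it generates, by $r$ the rank of $\cQ$, and by $M$ the effective line bundle $\det\cQ$.

\smallskip\noindent{\bf Claim.} We have $\kappa(Y,M)\le\kappa_\sigma(V)$.

\smallskip
Put $N=M\otimes\omega_Y(D)^{-mr}$. Where $\cQ$ is locally free, write a local basis of it as $\rho_1\delta^m,\dots,\rho_r\delta^m$, with $\delta$ a generator of $\omega_Y(D)$ and the $\rho_j$ relative $m$-canonical forms. The determinants $\det(p_i^*\rho_j)$ glue to a nonzero relative $m$-canonical form on $X^r$ with values in $N^{-1}$. The external product of $m$ copies of it is an $m$-canonical form $\sigma$ on $X^{rm}$ with values in $(\omega_Y(D)\otimes N)^{-m}$. It is regular in codimension $1$ on $(X^\circ)^{rm}$, hence regular on $(X^{rm})^\circ$.

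The other hypothesis of Proposition \ref{VZ} is a version of Park's logarithmic fiber product trick \cite{Par1}, which we check directly. Over a neighborhood of the generic point of $Y$, or of a component of $D$, the sheaf $\tilde f^*\Omega^1_Y(\log D)$ is a subbundle of $\Omega^1_{\widetilde X}(\log E)$. This follows from generic smoothness of the strata, and from the fact that $d\log t$ has nonzero residues when $t$ is an equation of $D$. So each $\rho_j$ is locally a regular multiple of $\alpha^m$, where $\alpha$ is a logarithmic form of degree $\dim F$. Take a log smooth model of $X^{rm}$ mapping to every factor $(\widetilde X,E)$. On it, any product $\delta\wedge p_1^*\alpha_1\wedge\dots\wedge p_{rm}^*\alpha_{rm}$ of such forms is logarithmic. Hence $\sigma$ is logarithmic along the required valuations.

Proposition \ref{VZ} now gives a nonzero map
$$M^{\otimes a}\otimes P\longrightarrow\Omega^1_Y(\log D)^{\otimes b}\otimes\omega_Y(D)^{\otimes amr}.$$
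By Theorem \ref{CP}, $c(K_Y+D)-aM$ is pseudoeffective for some $c>0$. The Claim follows, since adding a pseudoeffective divisor does not decrease $\kappa_\sigma$; see \cite[V.2.7]{Nak}.

\smallskip
Consider the rational map $\gamma$ from $Y$ to a Grassmannian which sends a general $v$ to the subspace of $\Gamma$ vanishing on $\widetilde X_v$. Its Pl\"ucker coordinates are sections of $M$, so the Claim gives
\begin{equation}\label{gamma}
0\le\dim\gamma(Y)\le\kappa_\sigma(V).
\end{equation}
If $\kappa_\sigma(V)=0$, the subspace is independent of $v$, and is therefore zero. Taking for $\Gamma$ the space of all sections, we get $P_m(U)\le P_m(F)$.

For the general inequality we may assume that $\kappa(U)\ge0$. Let $\varphi$ be a log pluricanonical map of $\widetilde X$ whose image has dimension $\kappa(U)$. For very general $v$, the closure $I_v$ of $\varphi(\widetilde X_v)$ has dimension at most $\kappa(F)$. Choose $l$ such that the general $I_v$ is cut out by equations of degree $l$, and let $\Gamma$ be spanned by the monomials of degree $l$ in the sections defining $\varphi$. Then $\gamma(v)$ determines $I_v$. As the $I_v$ cover a dense subset of the image of $\varphi$, we conclude from \eqref{gamma} that
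$$\kappa(U)\le\dim\gamma(Y)+\dim I_v\le\kappa_\sigma(V)+\kappa(F).$$

\subsection{Proof of Theorem \ref{main}}
Let $\Delta$ be the divisorial part of $A\sm V$. Choose the compactification $(Y,D)$ of $V$ with a morphism to $A$. Then $K_Y+D$ pushes forward to $\Delta$, which is semiample, so
$$\kappa(V)\le\kappa_\sigma(V)\le\kappa_\sigma(A,\Delta)=\kappa(A,\Delta)=\kappa(V);$$
the last equality is \cite[Lemma 2.6]{MP}. Theorem \ref{super}, for the family $(U,\emptyset)\to V$, thus gives $\kappa(U)\le\kappa(V)+\kappa(F)$.

For the opposite inequality we use \cite[Theorem F]{MP}. It states that if $\tilde f\colon\widetilde X\to A$ is an algebraic fiber space with $\widetilde X$ smooth and projective, and $E$ is a reduced divisor containing $\tilde f^{-1}(\Delta)$, then $\kappa(K_{\widetilde X}+E)\ge\kappa(F)+\kappa(A,\Delta)$. We apply it to a log model of $U$ mapping to $X$. Since clearly $\kappa(U)\ge\kappa(X)$, this proves (1).

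Suppose now that $\Delta=0$. By \cite[Theorem B]{LPS}, there is an isogeny $A'\to A$ after which all the sheaves $\tilde f_*\omega_{\widetilde X}^{\otimes m}$ become globally generated. Comparing sections and ranks gives $P_m(X')\ge P_m(F)$. The pulled back family $U'\to V'$ is equisingular and $\kappa_\sigma(V')=0$, so Theorem \ref{super} yields
$$P_m(F)\le P_m(X')\le P_m(U')\le P_m(F).$$
As $X'\to X$ is \'etale, we get $P_m(X)\le P_m(X')$ and $\kappa(X)=\kappa(X')=\kappa(F)$.

We have shown that restriction identifies the canonical rings of $X'$ and of a very general fiber $F$. Hence the $m$-canonical map $\varphi_m$ of $X'$ has the same image as its restriction to $F$. If $F$ is of general type, it follows for $m\gg0$ that $\varphi_m$ and the projection to $A'$ define a birational map $X'\dashrightarrow\varphi_m(F)\times A'$.

\subsection{Proof of Corollary \ref{add}}
By \cite[Theorem 1.1]{HJL}, every projective log canonical pair with pseudoeffective log canonical divisor has a good minimal model. In particular $\kappa_\sigma(V)=\kappa(V)$ and $\kappa_\sigma(F)=\kappa(F)$. The first equality and Theorem \ref{super} give $\kappa(U)\le\kappa(V)+\kappa(F)$. By \cite[Theorem 1.2]{Has}, the log Iitaka inequality $\kappa(U)\ge\kappa(V)+\kappa(F)$ holds whenever the second equality does.

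\subsection{Proof of Theorem \ref{counter}}
We start from a family whose degenerations are invisible to integral homology, and contract a subvariety so as to kill the local fundamental groups. The quotients in Step 1 are of the kind used in \cite{EL,DJL}. Hiding vanishing cycles by a finite quotient is an idea from \cite{CK}, and blow-ups are used to control fundamental groups in \cite{SW}. The notation here is independent of the previous sections.

\smallskip\noindent\emph{Step 1. The initial family.}
Set $p_1=p_2=p_3=2$ and $p_4=\dots=p_7=3$. Let $C_i$ be the affine curve $y_i^{p_i}=q_i(x_i)$, with $q_i$ a general polynomial of degree $6$. Its smooth completion $\overline C_i$ has genus at least $2$ and is unramified over $x_i=\infty$.

Let $G=G_2\times G_3$ act on the $y_i$, where $G_2\subset\mu_2^3$ is generated by $g_1=(-1,-1,-1)$, and $G_3\subset\mu_3^4$ is generated by
$$g_4=(\zeta,1,\zeta,\zeta^2)\quad\text{and}\quad g_5=(1,\zeta,\zeta,\zeta),\qquad\zeta=e^{2\pi\sqrt{-1}/3}.$$
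As a subspace of $\mathbb F_3^4$, the group $G_3$ is its own orthogonal complement, and each of its nonzero vectors has exactly three nonzero entries. Thus at a fixed point, a nontrivial element of $G$ has at least three eigenvalues in $\{-1,\zeta,\zeta^2\}$. By the Reid--Tai criterion, $\overline P=(\prod\overline C_i)/G$ has canonical singularities. Its canonical class is ample, so it is of general type.

Consider on $P=(\prod C_i)/G$ the function $t=\sum x_i$, whose general fiber is irreducible. Let $\Sigma\subset P$ be the image of
$$\{y_2=y_3=0\}\cup\{y_5=y_6=0\}\cup\{y_5=y_7=0\}\cup\{y_6=y_7=0\}.$$
It has codimension $2$, and $G$ acts freely over its complement. Call a point of $P$ \emph{special} if all the $y_i$ vanish there. The special points lie in distinct fibers of $t$.

\smallskip\noindent\emph{Step 2. The Milnor fibers.}
Near a special point $a$, we can rescale the $y_i$ so that $P=\CC^7/G$ and $t-t(a)=\sum y_i^{p_i}$. Let $\BB\subset P$ be the image of a small ball, and let $M\subset\BB$ be a nearby fiber, with boundary $K$. Choose a regular neighborhood $R_M$ of $\Sigma\cap M$ in $M$. Then $Q=\overline{M\sm R_M}$ is a compact oriented $12$-manifold, whose boundary is the union of $Q_+=Q\cap K$ and $Q_-=Q\cap R_M$. We claim that
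\begin{equation}\label{hcob}
H_*(Q,Q_\pm;\ZZ)=0\qquad\text{and}\qquad\pi_1(Q_\pm)\simeq\pi_1(Q)\simeq G.
\end{equation}

The $G$-cover of $M$ retracts equivariantly, preserving coordinate subspaces, onto the join $J_2*J_3$; see \cite{Pha}. Here $J_2=\mu_2*\mu_2*\mu_2$ and $J_3=\mu_3*\mu_3*\mu_3*\mu_3$. The preimage of $\Sigma$ retracts onto
$$J'=(J_2'*J_3)\cup(J_2*J_3'),\qquad J_2'=\mu_2,\quad J_3'=\mu_3*(\mu_3\sqcup\mu_3\sqcup\mu_3).$$
Hence $H_*(Q,Q_-)=H_*(M,M\cap\Sigma)$ is computed, up to a shift, by the tensor product of the cellular chain complexes of the two pairs $(J_p/G_p,J_p'/G_p)$.

For $p=2$, the pair is $\mathbb{RP}^2$ with a point, so its homology is $2$-torsion. For $p=3$, the quotient $J_3'/G_3$ is a tree, because $G_3$ surjects onto any two coordinates. The reduced homology of $J_3$ involves only characters of $\mu_3^4$ with four nontrivial components, and none of these is trivial on $G_3$. So $J_3/G_3$ is acyclic over $\ZZ[1/3]$, and the homology of the pair is $3$-primary torsion. The K\"unneth formula gives $H_*(Q,Q_-)=0$, and duality gives $H_*(Q,Q_+)=0$.

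The $G$-covers of $M$ and $K$ are simply connected manifolds. So is that of $R_M$, because $J'$ is a union of two simply connected joins with connected intersection. Removing the preimage of $\Sigma$, which has real codimension $4$, preserves this property. Therefore the $G$-covers of $Q$, $Q_+$ and $Q_-$ are connected and simply connected, which proves \eqref{hcob}.

\smallskip\noindent\emph{Step 3. The contraction.}
Let $Y_1\subset\overline P\times\Aone$ be the closure of the graph of $t$. The vector field $v_j=\partial_{x_j}+\partial_t$ is regular wherever $y_j\ne0$, including at infinity. It preserves $Y_1$, the divisor at infinity and the closure of $\Sigma$. These are therefore analytically locally trivial over $\Aone$, away from the special points.

For each special point $a$, with coordinates $x_l=a_l$, and each of the three choices
$$(i;b,c;j,k)=(1;2,3;4,5),\quad(4;6,7;1,2),\quad(5;6,7;1,2),$$
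put
\begin{equation}\label{bidisc}
x_i=a_i+z,\quad x_b=a_b,\quad x_c=a_c,\quad x_k=1/w,\quad x_j=t-\sum_{l\ne j}x_l,
\end{equation}
and give the two remaining coordinates general constant values. Going around $z=0$ changes $(y_1,\dots,y_7)$ by $g_i$. So for every $t$, this defines a holomorphic map from a small bidisc to the closure of $\Sigma$ in the fiber of $Y_1$.

Consider its restrictions to $z=w$ and to $z=z_0$, for a fixed small $z_0\ne0$. Each is a family of smooth arcs with parameter $w$, permuted by the flow of $v_j$. The centers of each family form a section over $\Aone$, which is an integral curve of $v_j$, and all these sections are disjoint. Blow up the section of centers, lift the arcs, and repeat. By N\'eron's smoothening, after finitely many steps we reach $Y_2\to Y_1$ with the following property. At the center of each arc, the fibers of $Y_2$ and of the closure $\Sigma_2$ of $\Sigma$ are smooth, and $Y_2\sm P$ is the smooth divisor $w=0$. The field $v_j$ lifts at every step, so local triviality is preserved.

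Let $\cI$ be the ideal of $\Sigma_2$. Combining the pullback of $\sum\{x_i=\infty\}$ with the exceptional divisors, we find an effective Cartier divisor $H$ with support $Y_2\sm P$, very ample over $\Aone$, such that $\cI(H)$ is globally generated. Let $Y\to Y_2$ be the normalized blow-up of $\mathfrak b=\cI+\cO(-2H)$. Let $\Sigma'\subset Y$ be the locus where $\cI\cO_Y\ne\mathfrak b\cO_Y$. Then $P\subset Y$ and $\Sigma'\cap P=\Sigma$, and the pair $(Y,\Sigma')$ is still locally trivial away from the special points.

The sections of $\cI(2H)$, together with the canonical section of $\cO(2H)$, define a morphism from $Y$ to a projective space over $\Aone$. Let $\psi\colon Y\to X$ be its Stein factorization. It collapses the connected components of each fiber $\Sigma'_t$ to points. It contracts no curve meeting $Y\sm\Sigma'$. Indeed, at a point of this set some $\phi\in H^0(\cI(H))$ generates $\mathfrak b\cO_Y(H)$, so the sections $\phi\cdot H^0(\cO(H))$ recover the map to $Y_2$; and $\mathfrak b\cO_Y$ is ample over $Y_2$. Thus $\psi$ is an isomorphism outside $\Sigma'$. The variety $X$ is normal, projective over $\Aone$, and birational to $\overline P$.

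Fix a special point $a$, and translate $t$ so that $t(a)=0$. Let $\Sigma^*\subset\Sigma_0'$ be the locus where both $Y_0$ and $\Sigma'_0$ are smooth. At the center of each arc we have $\mathfrak b=(z_1,z_2,w^N)$ in suitable coordinates, so the arcs, including their centers, lift to $\Sigma^*$. The boundaries of the two arcs in \eqref{bidisc} generate the fundamental group of $\{zw\ne0\}$. Hence the loop around $z=0$ is null-homotopic in $\Sigma^*$. This loop is a meridian of the divisor $x_i=a_i$ in the component $\{x_b=a_b,\,x_c=a_c\}$ of $\Sigma_0$. That divisor is irreducible and passes through $a$, so the loop can be moved arbitrarily close to $a$. We have shown:
\begin{itemize}
\item[$(\dagger)$] Each generator $g_1,g_4,g_5$ of $G$ is the monodromy of a loop in $\Sigma^*\cap\BB$ which is null-homotopic in $\Sigma^*$.
\end{itemize}

\smallskip\noindent\emph{Step 4. Local triviality.}
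By Thom's isotopy lemma, $(Y,\Sigma')$, and hence $X$, is a topological fiber bundle away from the special values of $t$. Near the special value $0$, the lemma identifies $O=Y_t\sm{\rm int}\,\BB$ with $Y_0\sm{\rm int}\,\BB$, preserving strata, by a map which tends to the identity as $t\to0$. In these terms $Y_t=O\cup M$, while $Y_0$ is the union of $O$ and the cone over $K$.

Take a thin regular neighborhood $R$ of $\Sigma_t'$, in a triangulation of $Y_t$ compatible with $M$ and with the strata. We use $R_M=R\cap M$ in Step 2. Let $S$ be the part of the frontier of $R$ lying in $O$, so that $S\cap K=\partial Q_+=\partial Q_-$. Denote by $N_t\subset Y_t$ and $N_0\subset Y_0$ the unions of $R\cap O$ with the parts of the respective fibers in $\BB$. Both have frontier $S\cup Q_+$, and
$$N_0\sm\Sigma'\simeq(S\cup Q_+)\times[0,1),\qquad N_t\sm\Sigma'\simeq Q\cup\big((S\cup Q_-)\times[0,1)\big).$$

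Using the cone structure of $Y_0\cap\BB$, push the loops in $(\dagger)$ into $K$ and their null-homotopies into $O$. Then push them off $\Sigma^*$ in a normal direction. By general position, we obtain three disjoint embedded discs in the part of $S$ where $Y_t$ is smooth, whose boundaries lie in $\partial Q_+$ and generate $G$. Let $S_0\subset S$ be a regular neighborhood of the union of $\partial Q_+$ and these discs. The $12$-manifold
$$Q\cup\big((S_0\cup Q_-)\times[0,\tfrac12]\big)$$
is a cobordism from $S_0\cup Q_+$ to $S_0\cup Q_-$, and is a product along its side. By \eqref{hcob} and the choice of the discs, it is a simply connected $h$-cobordism. By the relative $h$-cobordism theorem \cite[Chapter 6]{RS}, it is a product, compatibly with the side. Hence $N_t\sm\Sigma'$ and $N_0\sm\Sigma'$ are homeomorphic relative to $S\cup Q_+$.

This homeomorphism extends over the collapsed points to a homeomorphism $X_t\to X_0$, which agrees with the isotopy outside $\psi(N_t)$. The components of $\psi(N_t)$ and $\psi(N_0)$ have arbitrarily small diameter when $\BB$, $|t|$ and $R$ are small. So for every $\varepsilon>0$, all fibers close enough to $X_0$ are homeomorphic to it by maps moving points less than $\varepsilon$. In other words, $X\to\Aone$ is completely regular.

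By \cite{DH}, a proper completely regular map to a manifold is a fiber bundle, provided that the homeomorphism group of the fiber is locally contractible. This holds for every compact polyhedron by \cite{Sie}, and the proof is complete.

\begin{thebibliography}{Par2}

\bibitem[BS]{BS} J.~Brian\c con and J.-P.~Speder, \emph{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris \textbf{280} (1975).

\bibitem[Cam]{Cam} F.~Campana, \emph{Kodaira additivity, birational isotriviality and specialness}, arXiv:2207.05412.

\bibitem[CP]{CP} F.~Campana and M.~P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[CK]{CK} M.~Corr\^ea and J.~Koll\'ar, \emph{Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.

\bibitem[DJL]{DJL} O.~Debarre, Z.~Jiang and M.~Lahoz, \emph{Rational cohomology tori}, Geom. Topol. \textbf{21} (2017).

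\bibitem[DH]{DH} E.~Dyer and M.-E.~Hamstrom, \emph{Completely regular mappings}, Fund. Math. \textbf{45} (1958).

\bibitem[EL]{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[EV]{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[FF]{FF} O.~Fujino and T.~Fujisawa, \emph{On the Kodaira dimension}, preprint.

\bibitem[Gin]{Gin} V.~Ginsburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. \textbf{84} (1986).

\bibitem[Has]{Has} K.~Hashizume, \emph{Log Iitaka conjecture for abundant log canonical fibrations}, Proc. Japan Acad. Ser. A \textbf{96} (2020).

\bibitem[HJL]{HJL} Z.~Hu, Y.~Ji and K.~Liu, \emph{Log abundance via pluricanonical nonvanishing}, arXiv:2612.25116.

\bibitem[LPS]{LPS} L.~Lombardi, M.~Popa and C.~Schnell, \emph{Pushforwards of pluricanonical bundles under morphisms to abelian varieties}, J. Eur. Math. Soc. \textbf{22} (2020).

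\bibitem[Mas]{Mas} D.~Massey, \emph{A little microlocal Morse theory}, Math. Ann. \textbf{321} (2001); arXiv:math/0006185.

\bibitem[MP]{MP} F.~Meng and M.~Popa, \emph{Kodaira dimension of fibrations over abelian varieties}, arXiv:2111.14165.

\bibitem[Nak]{Nak} N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem[OAI]{OAI} OpenAI, \emph{The reverse logarithmic Kodaira inequality and additivity}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Par1]{Par1} S.~G.~Park, \emph{Logarithmic base change theorem and smooth descent of positivity of log canonical divisor}, Algebra Number Theory \textbf{20} (2026).

\bibitem[Par2]{Par2} S.~G.~Park, \emph{Viehweg hyperbolicity for Whitney equisingular families with Gorenstein rational singularities}, arXiv:2210.03160.

\bibitem[Pha]{Pha} F.~Pham, \emph{Formules de Picard--Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965).

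\bibitem[Pop]{Pop} M.~Popa, \emph{Conjectures on the Kodaira dimension}, preprint, 2021.

\bibitem[PS1]{PS1} M.~Popa and C.~Schnell, \emph{Kodaira dimension and zeros of holomorphic one-forms}, Ann. of Math. \textbf{179} (2014).

\bibitem[PS2]{PS2} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017).

\bibitem[PS3]{PS3} M.~Popa and C.~Schnell, \emph{On the behavior of Kodaira dimension under smooth morphisms}, preprint, 2022.

\bibitem[PW]{PW} M.~Popa and L.~Wu, \emph{Weak positivity for Hodge modules}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[RS]{RS} C.~Rourke and B.~Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Sai]{Sai} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).

\bibitem[SW]{SW} S.~Schreieder and B.~Wang, \emph{Zeros of one-forms and the topology of algebraic maps}, arXiv:2607.15102.

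\bibitem[Sie]{Sie} L.~Siebenmann, \emph{Deformation of homeomorphisms on stratified sets}, Comment. Math. Helv. \textbf{47} (1972).

\bibitem[Tei]{Tei} B.~Teissier, \emph{Vari\'et\'es polaires II. Multiplicit\'es polaires, sections planes, et conditions de Whitney}, Lecture Notes in Math. 961, Springer, 1982.

\bibitem[VZ]{VZ} E.~Viehweg and K.~Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. \textbf{10} (2001).

\bibitem[Zuo]{Zuo} K.~Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000).

\end{thebibliography}

\end{document}
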